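# A short proof of the trace and ribbon theorems for quantum groups at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geer and Patureau-Mirand proved that the projective weight modules over the unrestricted and the small quantum group carry a two-sided modified trace, unique up to a scalar. They also proved that the weight modules over the unrolled quantum group form a ribbon category. We deduce both theorems from one identity for the top coefficient in a PBW basis, which we prove by counting letters. The argument uses no simple modules, generic semisimplicity, quantum coadjoint action or formula for the $R$-matrix. It quotes no theorem on modified traces or on integrals.

## 1. The theorems

**The algebra.** Let $\mathfrak g$ be a simple complex Lie algebra with Cartan subalgebra $\mathfrak h$, simple roots $\alpha_i$, root lattice $Q$ and half-sum of positive roots $\rho$. Short roots satisfy $\langle\alpha,\alpha\rangle=2$. Put $\xi^x=\exp(2\pi\sqrt{-1}\,x/\ell)$. We treat together the two cases of [GP]:

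* $\ell\ge3$ is odd (and prime to $3$ for $G_2$), $r=\ell$, and $L$ is any lattice between $Q$ and the weight lattice;
* $\mathfrak g=\mathfrak{sl}_2$, $\ell\ge4$ is even, $r=\ell/2$, and $L=Q$.

The unrestricted quantum group $U$ is generated by $E_i$, $F_i$ and $K_\gamma$ ($\gamma\in L$). Write $K_i=K_{\alpha_i}$ and $\xi_i=\xi^{\langle\alpha_i,\alpha_i\rangle/2}$. The relations are the quantum Serre relations, $K_0=1$, $K_\gamma K_{\gamma'}=K_{\gamma+\gamma'}$, and

$$K_\gamma E_i=\xi^{\langle\gamma,\alpha_i\rangle}E_iK_\gamma,\qquad K_\gamma F_i=\xi^{-\langle\gamma,\alpha_i\rangle}F_iK_\gamma,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{\xi_i-\xi_i^{-1}}.$$

It is a $Q$-graded Hopf algebra, with $E_i,F_i,K_\gamma$ of degrees $\alpha_i,-\alpha_i,0$, and

$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\qquad \Delta K_\gamma=K_\gamma\otimes K_\gamma .$$

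We write $\Delta x=x_1\otimes x_2$, with summation understood. Put

$$\sigma=2(r-1)\rho,\qquad \phi=K_{-\sigma}.$$

Then $S^2(x)=\phi x\phi^{-1}$, as one checks on generators.

Fix the usual ordered root vectors $E_\beta,F_\beta$ ($\beta>0$), of degrees $\pm\beta$. We use two standard facts about $U$; see [DK], [CP, §9.2], [DP, §19] and [DPRR, §6]. For $\mathfrak{sl}_2$ both are elementary at either parity of $\ell$.

> **(PBW)** The ordered monomials $E^{\mathbf n}=\prod_\beta E_\beta^{n_\beta}$ form a basis of the subalgebra generated by the $E_i$. The same holds for the $F^{\mathbf m}$ and the $F_i$. The products $K_\gamma F^{\mathbf m}E^{\mathbf n}$ form a basis of $U$.
>
> **(Z)** The elements $E_\beta^r,F_\beta^r,K_\gamma^r$ are central and generate a Hopf subalgebra $Z$.

**Weight modules.** Let $G$ be the group of algebra maps $Z\to\mathbb C$, with product $gh=(g\otimes h)\Delta$ and identity $e=\epsilon|_Z$. For $g\in G$ put $U_g=U/U\ker g$. The coproduct and antipode induce maps $U_{gh}\to U_g\otimes U_h$ and $U_e\to U_e$.

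Call $g$ *diagonal* if it kills all $E_\beta^r$ and $F_\beta^r$. Equivalently, $g$ vanishes in every nonzero degree. The diagonal characters form a subgroup, because $\Delta$ and $S$ preserve degree.

Let $\mathcal C_g$ be the category of finite-dimensional $U_g$-modules. For a subgroup $\Gamma\subset G$, the category $\mathcal C_\Gamma=\bigoplus_{g\in\Gamma}\mathcal C_g$ is pivotal, with pivot $\phi$. Two choices of $\Gamma$ give the categories of [GP].

* $\mathcal C_G$ is the category of weight modules over $U$, that is, finite-dimensional modules that are semisimple over $Z$.
* The small quantum group $\overline U$ is the quotient of $U$ by $E_\beta^r=F_\beta^r=0$ and $K_\gamma^{2r}=1$ ($\gamma\in Q$). The image of $Z$ in $\overline U$ is generated by commuting elements of finite order, so it acts semisimply. Hence $\overline U\text{-mod}=\mathcal C_\Gamma$, where $\Gamma$ is the group of diagonal $g$ with $g(K_\gamma^{2r})=1$ for all $\gamma\in Q$.

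**Traces.** For an endomorphism $f$ of $V\otimes W$, respectively of $W\otimes V$, the partial traces over $W$ are

$$\operatorname{ptr}_R f=(\mathrm{id}\otimes\operatorname{tr}_W)\big((1\otimes\phi)f\big),\qquad \operatorname{ptr}_L f=(\operatorname{tr}_W\otimes\,\mathrm{id})\big((\phi^{-1}\otimes1)f\big),$$

where $\operatorname{tr}_W$ is the ordinary trace. Consider linear maps $t_P:\operatorname{End}_U(P)\to\mathbb C$, one for each projective object $P$ of $\mathcal C_\Gamma$. The family $t$ is *cyclic* if $t_P(f'f)=t_{P'}(ff')$ for all morphisms $f:P\to P'$ and $f':P'\to P$. A cyclic family is a *right trace*, respectively a *left trace*, if

$$t_{P\otimes W}=t_P\circ\operatorname{ptr}_R,\qquad\text{respectively}\qquad t_{W\otimes P}=t_P\circ\operatorname{ptr}_L,$$

for every projective $P$ and every $W\in\mathcal C_\Gamma$. It is a *two-sided trace* if it is both.

**Theorem A.** *For every subgroup $\Gamma\subset G$, the projective objects of $\mathcal C_\Gamma$ carry a nonzero two-sided trace, and every right trace is a scalar multiple of it. In particular, this holds for the weight modules over $U$ and over $\overline U$.*

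Let $\mathcal C^H$ be the category of weight modules over the unrolled quantum group. Its objects are finite-dimensional graded $U$-modules $V=\bigoplus_{\lambda\in\mathfrak h^*}V_\lambda$ such that $K_\gamma$ acts on $V_\lambda$ by $\xi^{\langle\gamma,\lambda\rangle}$ and all $E_\beta^r,F_\beta^r$ act by zero. (The last condition is implicit in [GP], where $\mathcal C^H$ is graded by the diagonal characters.) Morphisms preserve the grading, which records the action of the extra generators $H_i$.

This category is pivotal with pivot $\phi$. As in [GP], we take as known that it has a braiding $c$; see [GP13, Theorem 41], and [GPT] for even $\ell$. It is called *ribbon* if $\theta_V=\operatorname{ptr}_R(c_{V,V})$ satisfies $\theta_{V^*}=(\theta_V)^*$ for all $V$.

**Theorem B.** *The category $\mathcal C^H$ is ribbon. This holds for any braiding on it.*

## 2. Earlier proofs, and what is new

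Theorem A for $U$ and $\overline U$, and Theorem B for the standard braiding, are the two main theorems of Geer and Patureau-Mirand [GP]. Their proof of Theorem A combines five ingredients:

1. the existence and uniqueness of a right trace [GKP];
2. the dimensions of generic simple modules [DK];
3. the orbits of the quantum coadjoint action, which give generic semisimplicity;
4. a formula for generic modified dimensions, obtained from the $h$-adic $R$-matrix and a Hopf link computation in [GP13];
5. a categorical theorem that passes from generic simple objects to all projectives.

Their proof of Theorem B uses generic semisimplicity, a computation of the twist, and a second categorical extension theorem. Rupert [R] carried that method over to even roots of unity.

A later approach identifies modified traces with symmetrised integrals. It is due to Beliakova, Blanchet and Gainutdinov [BBG] for finite-dimensional Hopf algebras. Ha [Ha] extended it to Hopf group-coalgebras using Virelizier's theory of integrals [V]; see also [FG]. These results are criteria: to get a two-sided trace one must still show that the algebra is unimodular and unibalanced. This is done in [BBG] for simply laced restricted quantum groups and in [Ha] for a version of quantum $\mathfrak{sl}_2$. I know of no such verification for the unrestricted quantum group of a general $\mathfrak g$, and the recent paper [CGHP, Proposition 5.13] still relies on [GP] for that case.

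**What is new is the proof.** It uses none of ingredients 1–5, and so does not reprove those intermediate results. Compared with the approach by integrals, it needs no cointegral, no check of unimodularity and no theory of Hopf group-coalgebras. Three observations make this possible.

* A count of letters shows that the top PBW coefficient $U\to Z$ is invariant on both sides, for all central characters at once (Lemma 1).
* Composing it with a commutator gives another invariant form, which must vanish. So the top coefficient is symmetric (Lemma 2(c)). No commutation formula for root vectors is needed.
* Theorem B follows from Theorem A, with no computation of the twist.

Several ideas are borrowed, although everything is proved below. Brown, Gordon and Stroppel [BGS, §6] showed by another method that the top coefficient is a symmetric Frobenius form. For small quantum groups, top coefficients are known to give integrals [Ly, BBG]. Lemma 2(a),(b) adapts classical arguments on integrals [LS, VD]. Lemma 3 is the correspondence of [BBG, Ha], with a condensed proof. The last section is an instance of the principle that a braided spherical category is ribbon; compare [SS, Theorem 5.21].

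## 3. The top coefficient

Fix representatives of $L/rL$, including $0$. By (PBW) and (Z), $U$ is a free $Z$-module. A basis consists of the monomials $K_\gamma F^{\mathbf m}E^{\mathbf n}$ with $\gamma$ a representative and all exponents at most $r-1$. In particular, all the $U_g$ have the same finite, nonzero dimension. Put

$$\Omega=\prod_\beta F_\beta^{r-1}\prod_\beta E_\beta^{r-1}.$$

Let $\mu(x)\in Z$ be the coefficient of $\Omega$ in $x\in U$. Then $\mu_g=g\circ\mu$ is a linear form on $U_g$ with $\mu_g(\Omega)=1$. We regard forms on $U_g$ also as forms on $U$. The basis is homogeneous and $\Omega$ has degree $0$, so $\mu$ preserves degree. Therefore

$$\text{if } g \text{ is diagonal, then } \mu_g \text{ vanishes in every nonzero degree.}\tag{1}$$

Consider the following conditions on a family of linear forms $\nu_g:U_g\to\mathbb C$ indexed by a subgroup $\Gamma$. They are required for all $g,h\in\Gamma$ and $x\in U$:

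$$\nu_g(x_1)\,\phi x_2=\nu_{gh}(x)\,1\quad\text{in }U_h,\tag{R}$$

$$\nu_h(x_2)\,\phi^{-1}x_1=\nu_{gh}(x)\,1\quad\text{in }U_g.\tag{L}$$

**Lemma 1.** *The family $(\mu_g)_{g\in G}$ satisfies* (R) *and* (L).

*Proof.* We show that, in $U\otimes U$,

$$\mu(x_1)\otimes\phi x_2=\Delta\mu(x)=\phi^{-1}x_1\otimes\mu(x_2).\tag{2}$$

Projecting to $U_g\otimes U_h$ then gives (R) and (L). Replacing $x$ by $zx$, with $z\in Z$, multiplies each term of (2) by $\Delta z\in Z\otimes Z$. So we may assume that $x$ belongs to the $Z$-basis.

Call the $E_i$ and $F_i$ *letters*. Define the *length* of a word in the generators to be its number of letters. Then $\Omega$ is a combination of words of a single length $M$. Let $U'$ be the span of the words of length less than $M$.

We claim that $\mu(U')=0$. The defining relations move the $K$'s to the left of a word and the $E$'s to the right without increasing length. Expanding the $F$-part and the $E$-part in their PBW bases preserves their degrees, hence their lengths. Finally, a PBW monomial of length less than $M$ has some exponent less than $r-1$, so $\mu$ kills it.

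The coproduct of a word sends each letter to either the left or the right tensor factor. Thus $\Delta U'\subset U'\otimes U'$, and all terms of (2) vanish for $x\in U'$.

The remaining basis elements are $x=K_\gamma\Omega$. Here the letters $E_i$ have total degree $\sigma$ and the letters $F_i$ have total degree $-\sigma$. Sending all letters to the left, or all to the right, gives

$$\Delta x\in x\otimes K_{\gamma+\sigma}+U'\otimes U,\qquad \Delta x\in K_{\gamma-\sigma}\otimes x+U\otimes U'.$$

Since $\phi=K_{-\sigma}$, the outer terms of (2) are $\mu(x)\otimes K_\gamma$ and $K_\gamma\otimes\mu(x)$. So all three terms equal $1\otimes1$ if $\gamma=0$, and all vanish otherwise. ∎

**Lemma 2.**

(a) *The bilinear form $(x,y)\mapsto\mu_g(xy)$ on $U_g$ is nondegenerate.*

(b) *If $(\nu_g)_{g\in\Gamma}$ satisfies* (R), *then $\nu_g=\nu_e(\Omega)\,\mu_g$ for all $g\in\Gamma$.*

(c) *Each $\mu_g$ is symmetric: $\mu_g(xy)=\mu_g(yx)$.*

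*Proof.* For $a,x\in U$, the following identities hold in $U_h$:

$$\mu_{gh}(xa_1)\,S(a_2)=\mu_g(x_1a_1)\,\phi x_2a_2S(a_3)=\mu_g(x_1a)\,\phi x_2,\tag{3}$$

$$\mu_{gh}(a_1x)\,S(a_2)=\mu_g(a_1x_1)\,S(a_3)\phi a_2x_2=\mu_g(ax_1)\,\phi x_2.\tag{4}$$

In each line the first equality is (R) and the second is the antipode axiom. In (4) the axiom is used in the form $S(b_2)\phi b_1=S(b_2)S^2(b_1)\phi=\epsilon(b)\phi$.

(a) Suppose $\mu_h(xU)=0$. By (3) with $g=e$, we have $\mu_e(x_1a)x_2=0$ in $U_h$ for all $a$. Applying $\Delta:U_h\to U_e\otimes U_h$ gives

$$\mu_e(x_1\,\cdot\,)\otimes x_2\otimes x_3=0\quad\text{in }U_e^*\otimes U_e\otimes U_h.$$

The linear map $\psi\otimes y\otimes z\mapsto\psi(S(y)\Omega)\,z$ sends this tensor to $\mu_e(x_1S(x_2)\Omega)\,x_3=x$. So $x=0$ in $U_h$.

(b) By (a), $\nu_e=\mu_e(\,\cdot\,a)$ for some $a\in U_e$. Taking $g=h=e$ in (R) for $\nu$ and in (3), we get

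$$\mu_e(xa)\,1=\mu_e(x_1a)\,\phi x_2=\mu_e(xa_1)\,S(a_2)\qquad\text{for all }x.$$

By (a) again, $a\otimes1=a_1\otimes S(a_2)$ in $U_e\otimes U_e$. Multiplying the two factors gives $a=\epsilon(a)1$. Hence $\nu_e$ is a multiple of $\mu_e$, and the factor is $\nu_e(\Omega)$. Finally, (R) with $g=e$ expresses $\nu_h$ through $\nu_e$, and $\mu_h$ through $\mu_e$, by the same linear formula.

(c) Let $a$ be one of the algebra generators $K_\gamma$, $E_i$, $K_iF_i$. Then $\Delta a\in a\otimes k+1\otimes U$, where $k=K_\gamma$ in the first case and $k=K_i$ in the other two. Subtract (3) from (4). Since $[1,x]=0$, we obtain

$$\mu_g([a,x_1])\,\phi x_2=\mu_{gh}([a_1,x])\,S(a_2)=\mu_{gh}([a,x])\,k^{-1}.$$

Replace $x$ by $xk^{-1}$ and cancel $k^{-1}$ on the right. The result says that the family $\nu_g(x)=\mu_g([a,xk^{-1}])$ satisfies (R).

The commutator $[a,\Omega k^{-1}]$ is zero if $a=K_\gamma$, and has degree $\pm\alpha_i$ otherwise. So $\nu_e(\Omega)=0$ by (1), and $\nu=0$ by (b). Thus $\mu_g([a,U])=0$ for every generator $a$. The identity $[ab,y]=[a,by]+[b,ya]$ extends this to all $a\in U$. ∎

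## 4. Proof of Theorem A

Cyclic families $t$ on the projectives of $\mathcal C_\Gamma$ correspond bijectively to families $(\nu_g)_{g\in\Gamma}$ of symmetric forms, by

$$t_{U_g}(f)=\nu_g(f(1)).\tag{5}$$

This is the Hattori–Stallings trace, which we recall. The endomorphisms of $U_g$ are the right multiplications, so a cyclic family defines symmetric forms by (5).

Conversely, let symmetric forms $\nu_g$ be given. For an endomorphism of a free $U_g$-module with matrix $(f_{ij})$, put $t(f)=\sum_j\nu_g(f_{jj})$. Symmetry gives $t(f'f)=t(ff')$ for rectangular matrices. For a retract $P$ of a free module $N$, with maps $\iota:P\to N$ and $\pi:N\to P$ such that $\pi\iota=\mathrm{id}$, put $t_P(f)=t_N(\iota f\pi)$. This is cyclic and independent of choices, because $\iota f'f\pi=(\iota f'\pi')(\iota'f\pi)$. For a general projective, sum over its components in the categories $\mathcal C_g$. Each of these formulas is forced by cyclicity.

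**Lemma 3.** *A cyclic family $t$ is a right trace if and only if the forms $\nu_g$ satisfy* (R). *It is a left trace if and only if they satisfy* (L).

*Proof.* Both sides of $t_{P\otimes W}=t_P\circ\operatorname{ptr}_R$ are additive over direct sums in $P$ and in $W$. The identity also passes from $N$ to a retract $P$, since

$$t_{P\otimes W}(f)=t_{N\otimes W}\big((\iota\otimes1)f(\pi\otimes1)\big)=t_N\big(\iota\operatorname{ptr}_R(f)\,\pi\big)=t_P(\operatorname{ptr}_Rf).$$

So it suffices to consider $P=U_g$ and $W\in\mathcal C_h$.

The $U_{gh}$-module $U_g\otimes W$ is generated by $1\otimes W$, because $y\otimes w=y_1\cdot(1\otimes S(y_2)w)$. By dimension, it is free on any basis of $1\otimes W$. Its endomorphisms are therefore spanned by the maps $f$ determined by

$$f(1\otimes w)=x\cdot(1\otimes Aw)=x_1\otimes x_2Aw,\qquad x\in U,\quad A\in\operatorname{End}_{\mathbb C}W.$$

Such an $f$ has matrix $(A_{ij}x)$, and $(\operatorname{ptr}_Rf)(1)=\operatorname{tr}_W(\phi x_2A)\,x_1$. Hence

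$$t_{U_g\otimes W}(f)=\operatorname{tr}_W\big(\nu_{gh}(x)\,A\big),\qquad t_{U_g}(\operatorname{ptr}_Rf)=\operatorname{tr}_W\big(\nu_g(x_1)\,\phi x_2\,A\big).$$

These agree for all $A$ exactly when the two sides of (R) act equally on $W$. Since $W=U_h$ is faithful, this proves the first assertion.

The second is the mirror image. For $W\in\mathcal C_g$, the module $W\otimes U_h$ is free on a basis of $W\otimes1$, because $w\otimes y=y_2\cdot(S^{-1}(y_1)w\otimes1)$. For $f(w\otimes1)=x_1Aw\otimes x_2$, the numbers to compare are $\operatorname{tr}_W(\nu_{gh}(x)A)$ and $\operatorname{tr}_W(\nu_h(x_2)\phi^{-1}x_1A)$. This gives (L). ∎

*Proof of Theorem A.* By Lemma 2(c), the forms $\mu_g$ define a cyclic family $t$. It is nonzero because $\mu_e(\Omega)=1$. It is a two-sided trace by Lemmas 1 and 3. Every right trace is a multiple of it by Lemmas 3 and 2(b). ∎

## 5. Proof of Theorem B

Let $c$ be any braiding on $\mathcal C^H$, and put $\theta'_V=\operatorname{ptr}_L(c_{V,V})$. In every braided pivotal category, $\theta$ and $\theta'$ are natural and $\theta_{V^*}=(\theta'_V)^*$ [TV, §3.3]. So we must show that $\theta_V(v)=\theta'_V(v)$ for every nonzero weight vector $v\in V_\lambda$.

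The algebra $Z$ acts on $v$ by a diagonal character $g$. Since $\ker g$ is a graded ideal, $U_g$ is $Q$-graded. Let $p\in U_g$ be the average of $\xi^{-\langle\gamma,\lambda\rangle}K_\gamma$ over $\gamma\in L/rL$. It is an idempotent of degree $0$ with $K_\gamma p=\xi^{\langle\gamma,\lambda\rangle}p$ and $pv=v$.

Make $P=U_gp$ an object of $\mathcal C^H$ by giving its degree $\alpha$ part the weight $\lambda+\alpha$. Then $y\mapsto yv$ is a morphism $P\to V$ that sends $p$ to $v$. By naturality it suffices to show that

$$d=(\theta_P-\theta'_P)(p)$$

is zero. Note that $d$ has degree $0$ and that $pd=d$.

Forgetting the grading preserves tensor products and partial traces, and makes $P$ a projective object of $\mathcal C_G$. So we can apply the two-sided trace $t$ constructed above. For any endomorphism $f$ of $P$ in $\mathcal C^H$, naturality of $c$ gives

$$t_P(f\theta_P)=t_{P\otimes P}\big((f\otimes1)\,c_{P,P}\big)=t_{P\otimes P}\big(c_{P,P}\,(1\otimes f)\big)=t_P(\theta'_Pf)=t_P(f\theta'_P).$$

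As $P$ is the retract of $U_g$ cut out by $p$, formula (5) gives $t_P(f')=\mu_g(f'(p))$ for every endomorphism $f'$ of $P$. Therefore $\mu_g(f(d))=0$.

Take $f$ to be right multiplication by $yp$, where $y\in U_g$ has degree $0$. Then

$$0=\mu_g(dyp)=\mu_g(pdy)=\mu_g(dy).$$

For $y$ of nonzero degree, $\mu_g(dy)=0$ by (1). So $\mu_g(dU_g)=0$, and $d=0$ by Lemma 2(a). ∎

## References

[BBG] A. Beliakova, C. Blanchet, A. M. Gainutdinov, *Modified trace is a symmetrised integral*, arXiv:1801.00321.

[BGS] K. A. Brown, I. G. Gordon, C. H. Stroppel, *Cherednik, Hecke and quantum algebras as free Frobenius and Calabi–Yau extensions*, arXiv:math/0607170.

[CGHP] F. Costantino, N. Geer, B. Haïoun, B. Patureau-Mirand, *Graded spherical skein 2+1-G-HQFT and modified Turaev–Viro invariants*, arXiv:2603.23440.

[CP] V. Chari, A. Pressley, *A Guide to Quantum Groups*, Cambridge University Press, 1994.

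[DK] C. De Concini, V. G. Kac, *Representations of quantum groups at roots of 1*, in Progr. Math. 92, Birkhäuser, 1990.

[DP] C. De Concini, C. Procesi, *Quantum groups*, in Lecture Notes in Math. 1565, Springer, 1993.

[DPRR] C. De Concini, C. Procesi, N. Reshetikhin, M. Rosso, *Hopf algebras with trace and representations*, arXiv:math/0304313.

[FG] A. F. Fontalvo Orozco, A. M. Gainutdinov, *Module traces and Hopf group-coalgebras*, arXiv:1809.01122.

[GKP] N. Geer, J. Kujawa, B. Patureau-Mirand, *Ambidextrous objects and trace functions for nonsemisimple categories*, Proc. Amer. Math. Soc. 141 (2013).

[GP] N. Geer, B. Patureau-Mirand, *The trace on projective representations of quantum groups*, arXiv:1610.09129.

[GP13] N. Geer, B. Patureau-Mirand, *Topological invariants from non-restricted quantum groups*, arXiv:1009.4120.

[GPT] N. Geer, B. Patureau-Mirand, V. Turaev, *Modified quantum dimensions and re-normalized link invariants*, Compos. Math. 145 (2009).

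[Ha] N. P. Ha, *Modified trace from pivotal Hopf G-coalgebra*, arXiv:1804.02416.

[LS] R. G. Larson, M. E. Sweedler, *An associative orthogonal bilinear form for Hopf algebras*, Amer. J. Math. 91 (1969).

[Ly] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Comm. Math. Phys. 172 (1995).

[R] M. Rupert, *Categories of weight modules for unrolled restricted quantum groups at roots of unity*, arXiv:1910.05922.

[SS] T. Shibata, K. Shimizu, *Nakayama functors for coalgebras and their applications to Frobenius tensor categories*, arXiv:2110.08739.

[TV] V. Turaev, A. Virelizier, *Monoidal Categories and Topological Field Theory*, Progr. Math. 322, Birkhäuser, 2017.

[V] A. Virelizier, *Hopf group-coalgebras*, J. Pure Appl. Algebra 171 (2002).

[VD] A. Van Daele, *An algebraic framework for group duality*, Adv. Math. 140 (1998).
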